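\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\D}{\nabla_{A}}
\newcommand{\T}{\nabla_{A}^{\perp}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal decay of the magnetic field]{Optimal decay of the magnetic field in the limiting absorption principle for the electromagnetic Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
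We consider the equation
\[
(\nabla+iA)^2u+V_1u+V_2u+\lambda u=f
\]
in $\Rd$, $d\ge3$, with the tangential part of the magnetic field bounded at infinity by $\beta(|x|)/|x|$, where $\beta$ is nonincreasing. The limiting absorption principle holds at every positive energy for all such fields if and only if $\int^\infty\beta(r)^2\,dr/r<\infty$. In that case we obtain Morrey--Campanato estimates, uniform at high frequency, and a Sommerfeld condition with the optimal range of weights. If only $\int^\infty\beta(r)^4\,dr/r<\infty$, the principle still holds in weighted spaces at almost every energy, and the positive spectrum is purely absolutely continuous.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$, and let $A:\Rd\to\Rd$ and $V_1,V_2:\Rd\to\R$. We deal with the operator
\[
L=\D^2+V,\qquad \D=\nabla+iA,\qquad V=V_1+V_2,
\]
and with the Helmholtz equation
\begin{equation}\label{eq}
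(L+\lambda)u=f,\qquad\lambda>0.
\end{equation}
Put $r=|x|$ and $\hat x=x/r$. The magnetic field is $B=DA-(DA)^t$, and $B_\tau=\hat xB$ is its tangential part. We write $\D^r=\hat x\cdot\D$ and $\T=\D-\hat x\D^r$, and $H^1_A$ is the space of $u\in L^2$ with $\D u\in L^2$.

The limiting absorption principle asserts that $u_\e=(L+\lambda+i\e)^{-1}f$ converges as $\e\downarrow0$. The limit should be singled out among the solutions of \eqref{eq} by the decay of
\[
\So u=\D u-i\lambda^{1/2}\hat xu .
\]
We ask for which nonincreasing functions $\beta$ this follows from the bound
\begin{equation}\label{beta}
|B_\tau(x)|\le\frac{\beta(|x|)}{|x|},\qquad|x|\ge1 .
\end{equation}
Solutions and data are measured by the Morrey--Campanato norm and its dual,
\[
|||u|||^2=\sup_{R>0}\frac1R\int_{r\le R}|u|^2,\qquad
N(f)=\sum_{j\in\mathbb Z}\Big(2^j\int_{2^{j-1}\le r\le2^j}|f|^2\Big)^{1/2},
\]
and we abbreviate
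\[
M_\lambda(u)=\lambda|||u|||^2+|||\D u|||^2+\int\frac{|\T u|^2}{r}
+\sup_{R>0}\frac1{R^2}\int_{r=R}|u|^2+(d-3)\int\frac{|u|^2}{r^3}.
\]

Estimates of this type start with Agmon and H\"ormander \cite{AH}, whose norms ignore the scales below one. Perthame and Vega \cite{PV} proved the scale invariant version by multipliers. Fanelli \cite{F} extended their method to magnetic fields, with hypotheses on $B_\tau$. Ikebe and Sait\=o \cite{IS} proved the limiting absorption principle on compact intervals of energy when $B=O(r^{-1-\mu})$, $\mu>0$.

Our starting point is the main theorem of Zubeldia \cite{Z}. It assumes \eqref{beta} with $\beta=cr^{-\mu}$ and allows singularities at the origin. It bounds the Agmon--H\"ormander version of $M_\lambda(u)$ uniformly for $\lambda\ge\lambda_0>0$, and it bounds $\int_{r\ge1}r^{\delta-1}|\So u|^2$ for $0<\delta<\min\{2,\mu\}$. Near the origin the whole field must be subcritical if $d=3$ and small if $d>3$, and there are conditions on $A$ and $\nabla\cdot A$.

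Later, Barcel\'o, Vega and Zubeldia \cite{BVZ} reached a weak form of the endpoint $\delta=2$ when $|B_\tau|+|V|=O(r^{-3-\alpha})$, $\alpha>0$. Cacciafesta, D'Ancona and Luc\`a \cite{CDL} treated variable coefficients and exterior domains. Unique continuation for singular fields was studied in \cite{AZ}. For decay conditions of Dini type see \cite{ABG} and, for electric potentials, Larsen \cite{La}. To our knowledge, every available limiting absorption principle for a field subject only to a size bound requires at least $\int^\infty\beta\,dr/r<\infty$. On the other hand, $\beta\to0$ already excludes positive eigenvalues \cite{AHK}, and the planar examples of Miller and Simon \cite{MS} show that $1/r$ is the critical decay for them. We locate the exact threshold for \eqref{eq} between these two conditions.

\begin{ass}\label{ass}
We have $A\in L^2_{loc}$. Away from the origin, the distribution $B_\tau$ is a function, and the distribution $\partial_rV_1$ satisfies $\partial_rV_1\ge-m$ for a function $m\ge0$. There are $c>0$ and $0<\alpha\le2$ such that
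\begin{equation}\label{near}
V_1=m=0,\qquad|V_2|\le cr^{\alpha-2},\qquad|B_\tau|\le cr^{-2}\qquad\text{if }r<1 .
\end{equation}
The potential $V_1$ is bounded and tends to zero at infinity. There is a nonincreasing function $\omega:[1,\infty)\to(0,\infty)$, tending to zero, such that
\begin{equation}\label{far}
r^2|B_\tau|^2+r|V_2|+rm\le\omega(r)\qquad\text{if }r\ge1 .
\end{equation}
\end{ass}

By the Hardy and diamagnetic inequalities, $V$ is form bounded with relative bound zero. Hence $L$ is self-adjoint with form domain $H^1_A$. Note that the field enters \eqref{far} through its square.

\begin{thm}\label{main}
Let Assumption \ref{ass} hold with
\begin{equation}\label{dini}
\int_1^\infty\omega(r)\,\frac{dr}r<\infty .
\end{equation}
Let $\lambda\ge\lambda_0>0$, and let $f\in L^2$ satisfy $N(f)<\infty$.
\begin{itemize}
\item[(i)] As $\e\downarrow0$, $u_\e$ converges in $(H^1_A)_{loc}$ to a solution $u$ of \eqref{eq}, and
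\begin{equation}\label{est}
M_\lambda(u)\le CN(f)^2 .
\end{equation}
This $u$ is the only solution in $(H^1_A)_{loc}$ that satisfies
\begin{equation}\label{rad0}
\lim_{R\to\infty}\frac1R\int_{r\le R}|\So u|^2=0 .
\end{equation}
\item[(ii)] Suppose that $|B_\tau|+|V_2|\le cr^{-1-\mu}$ and $|V_1|+rm\le cr^{-\mu_1}$ for $r\ge1$. Then for $0<\delta<\min\{2,2\mu,\mu_1\}$,
\begin{equation}\label{rad1}
\int_{r\ge1}r^{\delta-1}|\So u|^2\le C\int(1+r)^{1+\delta}|f|^2 .
\end{equation}
If $\mu>1$ and $\mu_1>2$, then also
\begin{equation}\label{rad2}
\sup_{R\ge1}R\int_{r\ge R}|\So u|^2\le C\int(1+r)^3|f|^2 .
\end{equation}
\end{itemize}
The constants do not depend on $\lambda$ or $f$.
\end{thm}

The conditions on the decay of the field cannot be weakened.

\begin{thm}\label{converse}
Let $V=0$.
\begin{itemize}
\item[(i)] Let $\beta:[1,\infty)\to(0,\infty)$ be nonincreasing, with $\int_1^\infty\beta^2\,dr/r=\infty$. There is a bounded $A$, vanishing for $r\le1$ and satisfying \eqref{beta}, with the following property. For every $\lambda$ in a dense $G_\delta$ subset of $(0,\infty)$ there is $f\in C_0^\infty$ such that
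\[
\limsup_{\e\downarrow0}\Big|\int f\bar u_\e\Big|=\infty .
\]
\item[(ii)] Let $0<\mu\le1$. There are a bounded $A$, vanishing for $r\le1$, with $|B_\tau|\le r^{-1-\mu}$, an energy $\lambda>0$ and $f\in C_0^\infty$ for which the following holds. If $\mu<1$, the left side of \eqref{rad1} with $\delta=2\mu$ is infinite. If $\mu=1$, the left side of \eqref{rad2} is infinite.
\end{itemize}
\end{thm}

Beyond this threshold the principle survives at almost every energy.

\begin{thm}\label{ae}
Let Assumption \ref{ass} hold. Suppose that $\partial_rV_1$ is a locally bounded function, that $|V_1|+r|\partial_rV_1|\le\omega(r)$ for $r\ge1$, and that
\begin{equation}\label{dini2}
\int_1^\infty\omega(r)^2\,\frac{dr}r<\infty .
\end{equation}
Then $-L$ has purely absolutely continuous spectrum in $(0,\infty)$. For every $s>1/2$, the operators $\jx^{-s}(L+\lambda+i\e)^{-1}\jx^{-s}$ converge in norm as $\e\downarrow0$ for almost every $\lambda>0$. Moreover, for every $p<\infty$,
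\[
\sup_{0<\e\le1}\big\|\jx^{-s}(L+\lambda+i\e)^{-1}\jx^{-s}\big\|\in L^p_{loc}\big((0,\infty),d\lambda\big).
\]
\end{thm}

\begin{remark}
Take $V=0$ and $|B_\tau|\le cr^{-1}(\log r)^{-\gamma}$ for large $r$. The limiting absorption principle holds at every energy for all such fields exactly when $\gamma>1/2$. It holds at almost every energy when $\gamma>1/4$. The condition $\int^\infty\beta\,dr/r<\infty$ would require $\gamma>1$.
\end{remark}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{Z}, whose hypotheses give $\omega=Cr^{-\mu}$ and $\mu_1=\mu$. It uses only $B_\tau$, with no smallness and no condition on $A$ beyond $A\in L^2_{loc}$. When $\mu_1\ge2\mu$, the range $\delta<\min\{2,\mu\}$ becomes $\delta<\min\{2,2\mu\}$. For short range electric potentials this doubling appears in the work of Ito and Skibsted \cite{ItS}. Estimate \eqref{rad2} is the endpoint estimate of \cite{BVZ}, with the decay $r^{-3-\alpha}$ lowered to $r^{-2-\alpha}$.
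\end{remark}

\begin{remark}
We do not know whether the exponent in \eqref{dini2} is optimal for the magnetic field. Nor do we claim \eqref{est} or \eqref{rad0} in the setting of Theorem \ref{ae}.
\end{remark}

The proofs are arranged as follows.
\begin{itemize}
\item[1.] We prove an a priori estimate for all $\lambda\ge\lambda_0$ at once, with a bounded Carleman weight in the manner of Cardoso and Vodev \cite{CV} and Datchev \cite{Da}. The use of $|\T u|^2/r$ to absorb the magnetic term, which produces the square in \eqref{far}, comes from \cite{F,Z}.
\item[2.] We derive the radiation conditions and uniqueness, and obtain Theorem \ref{main}.
\item[3.] We prove Theorem \ref{converse} by a resonance of Wigner--von Neumann type in the effective potential $|A|^2$, using Pr\"ufer variables as in \cite{KLS,K}.
\item[4.] We prove a differential inequality for the resolvent, in the spirit of Mourre \cite{Mo}, in which the field again appears squared. Under \eqref{dini2} it cannot be integrated in $\e$, so we use it to control a Laplacian in $(\lambda,\e)$. The model for this last step is Carleson's square Dini criterion for absolute continuity \cite{Ca}.
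\end{itemize}

\medskip
\noindent\textbf{Notation.} Integrals are over $\Rd$ unless a domain is shown, and $\|\cdot\|$ is the $L^2$ norm or the operator norm. Put $\jx=(1+r^2)^{1/2}$ and
\[
Du=\D^ru+\frac{d-1}{2r}u,\qquad c_d=\frac{(d-1)(d-3)}4,\qquad W=V_2-\frac{c_d}{r^2}.
\]
Adding $1/r$ to $\omega$, we may assume $\omega\ge1/r$. We put $\omega(r)=\omega(1)$ for $r<1$. We often use $\int|fg|\le CN(f)|||g|||$. Testing $(L+\lambda+i\e)u=f$ with $u$ gives
\begin{equation}\label{energy}
\e\|u\|^2\le\int|f||u|,\qquad\|\D u\|^2\le C(1+\lambda)\|u\|^2+C\int|f||u| .
\end{equation}
Complex conjugation changes the signs of $A$ and $\e$. Hence every estimate for $\lambda+i\e$ has a counterpart for $\lambda-i\e$.

\section{Proof of Theorem \ref{main}}

\subsection{A priori estimates}

The following estimate does not require \eqref{dini}.

\begin{pro}\label{apriori}
Let Assumption \ref{ass} hold, and let $\lambda\ge\lambda_0>0$ and $0\le\e\le\lambda$. If $u\in H^1_A$ and $f=(L+\lambda+i\e)u\in L^2$, then
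\[
M_\lambda(u)\le C\exp\Big(C\int_1^{1+\lambda^{1/2}/\e}\omega(r)\,\frac{dr}r\Big)N(f)^2,
\]
with $C$ independent of $u$, $\lambda$ and $\e$.
\end{pro}

\begin{proof}
Assume that the right side is finite, and let $k=\lambda^{1/2}$. We replace $u$, $A$, $V_j$, $f$, $\e$ by $u(x/k)$, $k^{-1}A(x/k)$, $k^{-2}V_j(x/k)$, $k^{-2}f(x/k)$, $\e/\lambda$. This multiplies $M_\lambda(u)$ by $k^{d-3}$, and $N(f)^2$ by a comparable factor. The energy is now $1$, and $\e\le1$. Uniformly in $k$, we have $|V|\le Cr^{\alpha-2}$ for $r<\lambda_0^{1/2}$, and $V$ is bounded elsewhere. For any fixed $r_1>0$,
\begin{equation}\label{omk}
r^2|B_\tau|^2+r|W|+rm\le\omega_k(r):=\frac Cr+\frac Ck\,\omega(r/k)\one_{r\ge k}\qquad(r\ge r_1).
\end{equation}
Both $\omega_k$ and $V_1$ tend to zero at infinity uniformly in $k$, as one sees by separating $k\le r^{1/2}$ from $k\ge r^{1/2}$.

\emph{Step 1: the origin.} Let $4r_1<\lambda_0^{1/2}$, and put
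\[
I=\int_{3r_1\le r\le4r_1}|u|^2,\qquad J(\rho)=\frac1\rho\int_{r\le\rho}\frac{|u|^2}{r^2}.
\]
We claim that, for $r_1$ small enough,
\begin{equation}\label{origin}
\int_{r\le3r_1}\Big(\frac{|\D u|^2}r+(d-3)\frac{|u|^2}{r^3}\Big)
+\sup_{\rho<3r_1}\Big(J(\rho)+\frac1{\rho^2}\int_{r=\rho}|u|^2\Big)\le C\big(I+N(f)^2\big).
\end{equation}
Let $\chi\ge0$ be a smooth radial cutoff, equal to $1$ for $r\le3r_1$ and to $0$ for $r\ge4r_1$. For $\rho<3r_1$, test the equation with $\varphi u$, where $\varphi=\chi/\max\{r,\rho\}$. The real part is
\[
\int\varphi|\D u|^2-\frac12\int|u|^2\Delta\varphi=\int\varphi(V+1)|u|^2-\Re\int\varphi f\bar u .
\]
In $r<3r_1$ we have $-\Delta\varphi=\rho^{-2}\delta_{r=\rho}+(d-3)r^{-3}\one_{r>\rho}$. Let $J^*=\sup_{\rho\le\rho'\le3r_1}J(\rho')$, which is finite. Summing over dyadic shells, we get
\begin{multline*}
\int\varphi|\D u|^2+\frac1{2\rho^2}\int_{r=\rho}|u|^2+\frac{d-3}2\int_{\rho<r<3r_1}\frac{|u|^2}{r^3}\\
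\le Cr_1^\alpha J^*+CN(f)(J^*)^{1/2}+C_{r_1}\big(I+N(f)^2\big),
\end{multline*}
with $C$ independent of $r_1$. By Hardy's inequality on the ball $r\le\rho$ and the diamagnetic inequality, $J(\rho)$ is at most a constant times the left side. Applying this to every $\rho'\ge\rho$, we absorb $J^*$ when $r_1$ is small. This proves \eqref{origin}. We fix such an $r_1$. In particular $M_1(u)<\infty$.

\emph{Step 2: the weights.} Choose $R_0>4r_1$, independent of $k$, such that $\omega_k\le1/24$ and $|V_1|\le1/8$ for $r\ge R_0$. Let $n$ be large, and let $R_1\ge2R_0$ be large depending on $n$. Define $\Phi$ by
\[
\Phi(r_1)=0,\qquad\Phi'(r)=nr^{-1/4}\chi_1(r/R_1),
\]
where $0\le\chi_1\le1$ is smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Given $R\ge R_1$, let $\zeta=r$ on $[r_1,R_1]$, and continue $\zeta$ by prescribing
\[
\kappa:=\frac{r\zeta'}\zeta=12\,\omega_k\one_{r\le1/\e}+\tfrac12\one_{R\le r\le2R}\qquad(r>R_1).
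\]
Thus $0\le\kappa\le1$ on $[r_1,\infty)$, and
\[
\zeta_\infty:=\sup\zeta\le2R_1\exp\Big(12\int_{R_1}^\infty\omega_k\one_{r\le1/\e}\,\frac{dr}r\Big).
\]

Let $\vartheta$ be a smooth radial cutoff with $0\le\vartheta\le1$, equal to $0$ for $r\le r_1$ and to $1$ for $r\ge2r_1$. The function $y=e^\Phi\vartheta u$ satisfies
\[
Ly=2\Phi'Dy+(\Phi''-\Phi'^2-1-i\e)y+e^\Phi(\vartheta f+f_0),\qquad f_0=2\vartheta'Du+\vartheta''u .
\]
Apply Lemma \ref{identity} to $y$ with $\xi=0$, and integrate the term containing $\Phi'^2+1$ by parts using \eqref{parts}. By \eqref{omk},
\[
r\big(2|W||y||Dy|+2|B_\tau||y||\T y|+m|y|^2\big)\le\tfrac12|\T y|^2+3\omega_k\big(|y|^2+|Dy|^2\big).
\]
We obtain
\begin{equation}\label{Q}
\int\frac\zeta r\,\mathcal Q\le2\int\zeta\big(\e|y|+e^\Phi|\vartheta f+f_0|\big)|Dy|,
\end{equation}
where
\begin{align*}
\mathcal Q={}&(\kappa+4r\Phi'-3\omega_k)|Dy|^2+(\tfrac32-\kappa)|\T y|^2-2r|\Phi''||y||Dy|\\
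&+\big[\kappa(1+V_1+\Phi'^2)+2r\Phi'\Phi''-3\omega_k\big]|y|^2 .
\end{align*}

For $r\le R_1$ we have $\kappa=1$ and $r\Phi''=-\Phi'/4+E$. The error $E$ is supported in $[R_1/2,R_1]$, and there $|E|+\Phi'\le CnR_1^{-1/4}$. Also $\frac12\Phi'|y||Dy|\le\frac14\Phi'^2|y|^2+\frac14|Dy|^2$. Hence, if $R_1$ is large enough,
\[
\mathcal Q\ge\big(\tfrac58+4r\Phi'-3\omega_k\big)|Dy|^2+\tfrac12|\T y|^2+\big(\tfrac34+V_1+\tfrac14\Phi'^2-3\omega_k\big)|y|^2 .
\]
The coefficients of $|Dy|^2$ and $|y|^2$ are at least $1/2$. On $[R_0,R_1]$ this follows from the choice of $R_0$, and on $[r_1,R_0]$ it holds because $n$ is large. For $r>R_1$ we have $\Phi'=0$, and $3\omega_k\le\kappa/4$ as long as $r\le1/\e$. Therefore, for all $r\ge r_1$,
\begin{equation}\label{Qlow}
\mathcal Q\ge\frac\kappa2\big(|y|^2+|Dy|^2\big)+\frac12|\T y|^2-\frac18\one_{r>1/\e}\big(|y|^2+|Dy|^2\big).
\end{equation}

\emph{Step 3: conclusion.} The function $f_0$ is supported in $r_1\le r\le2r_1$, where $\zeta=r$. By \eqref{origin},
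\[
2\int\zeta e^\Phi|f_0||Dy|\le\frac14\int_{r\le2r_1}|Dy|^2+Ce^{2\Phi(2r_1)}\big(I+N(f)^2\big),
\]
with $C$ independent of $n$. The first term of \eqref{Qlow} contributes at least $\frac12e^{2\Phi(3r_1)}I$ to the left side of \eqref{Q}. Since $\Phi(3r_1)-\Phi(2r_1)$ is a fixed positive multiple of $n$, we can absorb $I$ by taking $n$ large. Now fix $n$ and $R_1$, so that $\Phi$ is a fixed bounded function.

The last term of \eqref{Qlow} and the $\e$ term in \eqref{Q} contribute at most $C\zeta_\infty\e\|u\|^2_{H^1_A}$. By \eqref{energy}, this and the term containing $f$ are at most $C\zeta_\infty N(f)M_1(u)^{1/2}$. Thus, for every $R\ge R_1$,
\begin{multline*}
\int_{2r_1\le r\le R_1}\big(|u|^2+|\D u|^2\big)+\frac1R\int_{R\le r\le2R}\big(|u|^2+|\D u|^2\big)+\int_{r\ge2r_1}\frac{|\T u|^2}r\\
\le C\zeta_\infty N(f)M_1(u)^{1/2}+CN(f)^2 .
\end{multline*}
Together with \eqref{origin}, and the trace inequality for $|u|$ on dyadic shells, this bounds every term of $M_1(u)$. Hence $M_1(u)\le C(\sup_R\zeta_\infty)^2N(f)^2$. Undoing the scaling gives the proposition.
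\end{proof}

\subsection{Sommerfeld radiation condition}

Let $\xi=(\lambda+i\e)^{1/2}$ with $\eta=\Im\xi>0$, and take $\e\le\lambda$ so small that $\eta\le1/2$. In this subsection $u=u_\e$ and $p=Du-i\xi u$.

\begin{lem}\label{radlem}
Let Assumption \ref{ass} hold, and let $\psi>0$ be bounded and Lipschitz on $[1,\infty)$, with $0\le r\psi'\le2\psi$. Then
\begin{multline}\label{RR}
\int_{r\ge2}(\psi'+2\eta\psi)|p|^2+\Big(\frac{2\psi}r-\psi'+2\eta\psi\Big)|\T u|^2
\le C\psi(2)\big(M_\lambda(u)+N(f)^2\big)\\
+\int_{r\ge2}\big[(\psi'+2\eta\psi)|V_1|+\psi m\big]|u|^2+2\psi|B_\tau||u||\T u|+2\psi|f-V_2u||p| .
\end{multline}
\end{lem}

\begin{proof}
Apply Lemma \ref{identity} with $\zeta=\vartheta\psi$, where $\vartheta$ increases from $0$ at $r=1$ to $1$ at $r=2$. The terms supported in $1\le r\le2$ either have a favorable sign or are bounded by the first term on the right. By \eqref{parts}, the part $-c_d/r^2$ of $W$ contributes
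\[
-2c_d\int\frac\zeta{r^2}\Re\bar up=c_d\int\Big(\Big(\frac\zeta{r^2}\Big)'-\frac{2\eta\zeta}{r^2}\Big)|u|^2 .
\]
The last integrand is nonpositive for $r\ge2$.
\end{proof}

Assume now \eqref{dini}. By Proposition \ref{apriori} and \eqref{energy},
\begin{equation}\label{unif}
M_\lambda(u)+|||p\one_{r\ge1}|||^2+\eta\|u\|^2\le CN(f)^2 .
\end{equation}
We also use that $\int_{r\ge2}h(r)|g|^2\le C|||g|||^2\int_1^\infty h\,dr$ for nonincreasing $h\ge0$. We make three choices of $\psi$.

(a) Let $\psi=\min\{r/R,1\}$ with $R\ge2$. The left side of \eqref{RR} dominates $R^{-1}\int_{2\le r\le R}|p|^2+\int_{r\ge2}\psi|\T u|^2/r$. Use
\[
2\psi|B_\tau||u||\T u|\le\frac\psi{2r}|\T u|^2+\frac{2\psi\omega}r|u|^2 .
\]
By \eqref{unif}, the terms that remain on the right are at most
\[
CN(f)^2\Big(\frac1R+\int_1^\infty\psi\omega\,\frac{dr}r+\sup\psi|V_1|\Big)+\frac1R\int_{r\le R}|V_1||u|^2+CN(f)N(\psi f).
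\]
This tends to zero as $R\to\infty$, uniformly in $\e$. Hence so does $R^{-1}\int_{2\le r\le R}(|p|^2+|\T u|^2)$.

(b) Under the hypotheses of (ii), let $\psi=\min\{r,1/\eta\}^\delta$. Since $0<\delta<2$, both coefficients on the left of \eqref{RR} are at least a positive multiple of $\psi/r$. By Cauchy--Schwarz,
\begin{multline*}
\int_{r\ge2}\frac\psi r\big(|p|^2+|\T u|^2\big)\le CN(f)^2+C\eta\|u\|^2\\
+C\int_{r\ge2}r^{\delta-1}\big(r^{-2\mu}+r^{-\mu_1}\big)|u|^2+C\int_{r\ge2}r^{\delta+1}|f|^2 .
\end{multline*}
As $\delta<\min\{2\mu,\mu_1\}$, the right side is at most $C\int(1+r)^{1+\delta}|f|^2$.

(c) If $\mu>1$ and $\mu_1>2$, let $\psi=\min\{r^2,Rr,R/\eta\}$ with $2\le R\le1/\eta$. The left side of \eqref{RR} dominates
\[
\int_{r\ge2}\min\{r,R\}|p|^2+R\int_{r\ge R}|\T u|^2 .
\]
Let $X=\sup_{2\le R\le1/\eta}R\int_{r\ge R}|\T u|^2$, which is finite. Summing over dyadic shells, the magnetic term in $r\le R$ is at most
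\[
C\sum_{j\ge0}2^{j(1-\mu)}|||u|||\,X^{1/2}\le CN(f)X^{1/2}.
\]
For the magnetic term in $r\ge R$, and for the last term of \eqref{RR}, use Cauchy--Schwarz and $\psi^2\le r^3\min\{r,R\}$. What remains is at most
\[
C\int_{r\ge2}\big(r^{1-2\mu}+r^{1-\mu_1}\big)|u|^2+C\int r^3|f|^2+CN(f)^2 .
\]
Taking the supremum in $R$ and absorbing $X$, we get
\[
\sup_{2\le R\le1/\eta}R\int_{r\ge R}\big(|p|^2+|\T u|^2\big)\le C\int(1+r)^3|f|^2 .
\]

\subsection{Limiting absorption principle}

We begin with uniqueness. Let $u\in(H^1_A)_{loc}$ solve $(L+\lambda)u=0$ and satisfy \eqref{rad0}. The flux $\Im\int_{r=R}\bar u\,\D^ru$ vanishes for almost every $R$, so
\[
\int_{r\le R}\big(|\D u|^2+\lambda|u|^2\big)=\int_{r\le R}|\So u|^2=o(R).
\]
Let $\chi\in C_0^\infty$ equal $1$ near the origin, and put $f_R=(L+\lambda)(\chi(x/R)u)$. Then $N(f_R)\to0$ as $R\to\infty$. Proposition \ref{apriori} with $\e=0$, applied to $\chi(x/R)u$, gives $u=0$.

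We turn to existence. By \eqref{unif}, $u_\e$ is bounded in $(H^1_A)_{loc}$. By the diamagnetic and Sobolev inequalities it is bounded in $L^{2d/(d-2)}_{loc}$. Also $\nabla u_\e=\D u_\e-iAu_\e$ is bounded in $L^1_{loc}$. Thus the family is precompact in $L^2_{loc}$. Caccioppoli's inequality, applied to differences, turns convergence in $L^2_{loc}$ along a sequence $\e\downarrow0$ into convergence in $(H^1_A)_{loc}$.

Every such limit $u$ solves \eqref{eq} and satisfies \eqref{est}. In the limit,
\[
|\So u|^2\le2|p|^2+|\T u|^2+Cr^{-2}|u|^2 .
\]
Hence (a), (b), (c) and \eqref{est} give \eqref{rad0}, \eqref{rad1} and \eqref{rad2}, by Fatou's lemma. By uniqueness all the limits coincide, so the whole family converges. \qed

\section{Proof of Theorem \ref{converse}}

Given a bounded function $b\ge0$ on $[1,\infty)$, put $a=0$ for $r\le1$ and
\[
a(r)=\frac1r\int_1^rb\quad(r\ge1),\qquad
A(x)=a(r)\,\frac{(-x_2,x_1,0,\dots,0)}{(x_1^2+x_2^2)^{1/2}} .
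\]
The potential $A$ is bounded, tangential and divergence free, and $|A|=a$. Moreover $|B_\tau|=|(ra)'|/r=b/r$. For radial $u$ we have
\begin{equation}\label{radial}
Lu=\Delta u-a^2u,\qquad|\T u|=a|u| .
\end{equation}

\emph{Proof of} (i). If $\beta$ does not tend to zero, replace it by a small multiple of $(1+\log r)^{-1/2}$. So we may assume $\beta\to0$. We shall choose $0\le b\le\beta$. Let $U_\lambda$ be the radial solution of $(L+\lambda)U=0$ with $U(0)=1$, and put
\[
g(\lambda,R)=\frac1R\int_{r\le R}\big(|U_\lambda|^2+|\D U_\lambda|^2\big).
\]
This is continuous in $\lambda$, and it depends only on the values of $b$ on $[1,R]$.

\emph{Claim. Given $\lambda>0$ and $b$ on a bounded interval $[1,R_*]$, one can extend $b$ so that $g(\lambda,R)\to0$ as $R\to\infty$.}

The function $v=r^{(d-1)/2}U_\lambda$ solves $v''+(\lambda-q)v=0$, where
\[
q=a^2+\frac{c_d}{r^2},\qquad q'=\frac{2a(b-a)}r-\frac{2c_d}{r^3}.
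\]
Uniformly over all $0\le b\le\beta$ we have $q\to0$ and $rq'\to0$. For large $r$ put $\nu=(\lambda-q)^{1/2}$, and write $v=\rho\nu^{-1/2}\sin\phi$ and $v'=\rho\nu^{1/2}\cos\phi$. Then
\[
\phi'=\nu-\frac{q'}{4\nu^2}\sin2\phi,\qquad(\log\rho^2)'=\frac{q'}{2\nu^2}\cos2\phi .
\]
Take $b=0$ from $R_*$ up to a radius beyond which $\nu$ and $\phi'$ lie in $[\lambda^{1/2}/2,2\lambda^{1/2}]$ for every admissible $b$. From there on put
\[
b=\beta\,(\cos2\phi)_-,
\]
where $t_-=\max\{-t,0\}$. This gives a system for $(a,\phi)$ that is Lipschitz in the unknowns, and it has a global solution. We find
\[
(\log\rho^2)'=-\frac{a\beta}{r\nu^2}\big((\cos2\phi)_-\big)^2-\frac{a^2}{r\nu^2}\cos2\phi+O(r^{-3}).
\]

We have $\cos2\phi=(\sin2\phi)'/(2\nu)+O(1/r)$ and $(a^2r^{-1}\nu^{-3})'=O(r^{-2})$. Integrating by parts, we see that the second term has a bounded primitive. On every interval of length $2\pi\lambda^{-1/2}$, the integrals of $(\cos2\phi)_-$ and of its square are bounded below by a positive constant. Since $\beta$ is nonincreasing, it follows first that $a(r)\ge c_0\beta(r)$ for large $r$, and then that
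\[
\log\rho^2(R)\le C-c_1\int_1^R\beta^2\,\frac{dr}r\longrightarrow-\infty,
\]
with $c_0,c_1>0$. This proves the claim.

Let $(\lambda_n)$ list every positive rational infinitely often. Applying the claim repeatedly, we construct $b$ and radii $R_n\uparrow\infty$ with $g(\lambda_n,R_n)<1/n$. The set
\[
\bigcap_{l\ge1}\bigcup_{n\ge l}\{\lambda>0:g(\lambda,R_n)<1/n\}
\]
is a dense $G_\delta$. Let $\lambda$ belong to it, and choose $f\in C_0^\infty$ with $\int f\overline{U}_\lambda=1$. Let $\chi\in C_0^\infty(\{r<1\})$ equal $1$ near the origin. For large $n$ and $\e=1/R_n$,
\[
1=\int u_\e\,\overline{(L+\lambda-i\e)\big(\chi(x/R_n)U_\lambda\big)}\le C\big(\e\|u_\e\|^2g(\lambda,R_n)\big)^{1/2}.
\]
Since $\e\|u_\e\|^2=\Im\int f\bar u_\e$, this proves (i).

\emph{Proof of} (ii). Take $b=r^{-\mu}$, so that Theorem \ref{main} applies. Let $f\in C_0^\infty$ be radial. By \eqref{radial}, $u_\e$ and $u$ are radial. By Stone's formula we can choose $f$ and $\lambda$ with $\Im\int f\bar u>0$. For large $R$ this number is the flux of $u$ through $r=R$. Averaging the flux over $[R,2R]$ and using \eqref{est} and \eqref{rad0}, we get
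\[
\frac{\lambda^{1/2}}R\int_{R\le r\le2R}|u|^2\longrightarrow\Im\int f\bar u>0 .
\]
Now $|\So u|\ge|\T u|=a|u|$. For large $r$, $a$ is comparable to $r^{-\mu}$ if $\mu<1$, and $a=r^{-1}\log r$ if $\mu=1$. Both assertions follow. \qed

\section{Proof of Theorem \ref{ae}}

Let $G(z)=(L+z)^{-1}$ and fix a compact interval $\mathcal J\subset(0,\infty)$. Throughout, $z=\lambda+i\e$ with $\lambda\in\mathcal J$ and $0<\e\le\e_0$, where $\e_0$ is small.

\subsection{A differential inequality for the resolvent}

Fix $0<\sigma\le1/2$, and put
\[
\tilde\omega(\e)=\omega(\e^{-1/2})+\e^{\sigma/2},\qquad
n(f)^2=\|\jx^{1/2+\sigma}f\|^2+\e\|G(z)f\|^2 .
\]
Then $\tilde\omega(\e)\to0$ as $\e\downarrow0$, and \eqref{dini2} gives $\int_0^{\e_0}\tilde\omega^2\,d\e/\e<\infty$. Note that $\|G(z)f\|=\|G(\bar z)f\|$.

\begin{pro}\label{diff}
Under the hypotheses of Theorem \ref{ae},
\[
|\langle G(z)^2f,g\rangle|\le C\,\frac{\tilde\omega(\e)}\e\,n(f)\,n(g).
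\]
\end{pro}

\begin{proof}
Normalize $\|\jx^{1/2+\sigma}f\|=\|\jx^{1/2+\sigma}g\|=1$. Since $\omega\to0$, Proposition \ref{apriori} gives
\begin{equation}\label{rough}
M_\lambda(G(z)h)+M_\lambda(G(\bar z)h)\le C\e^{-\sigma/2}N(h)^2 .
\end{equation}
If $h$ is the part of $f$ or $g$ in $r>1/\e$, then $N(h)\le C\e^\sigma$. By \eqref{energy} and \eqref{rough}, $\e\|G(z)h\|^2\le C\e^\sigma$. These parts therefore contribute at most $C\e^{\sigma/2-1}n(f)n(g)$, and we discard them. The truncated functions, still called $f$ and $g$, satisfy
\[
N(\jx f)+N(\jx g)\le C\e^{\sigma-1}.
\]
Let $u=G(z)f$ and $w=G(\bar z)g$. We have to estimate $\langle u,w\rangle$.

\emph{Step 1.} Put
\[
\mathcal E(u)^2=\int\omega\big(|u|^2+|\D u|^2\big)+\int_{r\ge2}|\T u|^2 .
\]
Apply Lemma \ref{radlem} with $\psi=\min\{r,1/\eta\}$. Both coefficients on the left of \eqref{RR} are at least $1$, and $\psi'+2\eta\psi\le3$. Using Cauchy--Schwarz and \eqref{rough}, we get
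\[
\int_{r\ge2}|\T u|^2\le C\int\omega|u|^2+CN(\jx f)M_\lambda(u)^{1/2}+C\e^{-\sigma/2}.
\]
Split the integrals containing $\omega$ at $r=\e^{-1/2}$. By \eqref{rough}, the inner part is at most $C\e^{-1/2-\sigma/2}\le C\e^{\sigma/2-1}$. By \eqref{energy}, the outer part is at most $C\omega(\e^{-1/2})(1+\|u\|^2)$. Hence
\begin{equation}\label{Eu}
\mathcal E(u)^2\le C\,\frac{\tilde\omega(\e)}\e\big(1+\e\|u\|^2\big),
\end{equation}
and the same holds for $w$.

\emph{Step 2.} Under the present hypotheses, Lemma \ref{identity} with $\xi=0$ is an equality between Hermitian forms. Polarize it at the pair $(u,w)$, with $\zeta=r\vartheta(r)\chi(r/R)$. Here $\vartheta$ is the cutoff from Lemma \ref{radlem}, and $\chi\in C_0^\infty$ is nonnegative and equals $1$ near $0$. Since $Lu=f-zu$ and $Lw=g-\bar zw$, formula \eqref{parts} gives
\[
\int\zeta\big(Lu\,\overline{Dw}+Du\,\overline{Lw}\big)=z\int\zeta'u\bar w+\int\zeta\big(f\,\overline{Dw}+Du\,\bar g\big).
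\]
We can now let $R\to\infty$ by dominated convergence. Then $\zeta'=\zeta/r=1$ for $r\ge2$. Recall that $r|W|+r|\partial_rV_1|+|V_1|\le C\omega$ and $r|B_\tau|\le\omega^{1/2}$ for $r\ge1$, and that $|Du-\D^ru|\le C\omega|u|$ there. Thus the terms containing the potentials, the field and the cutoff $\vartheta$ are at most $C\mathcal E(u)\mathcal E(w)$. The terms containing $f$ and $g$ are at most $C\e^{\sigma/2-1}$, by \eqref{rough}. We conclude that
\[
\Big|\int\D u\cdot\overline{\D w}+z\int u\bar w\Big|\le C\mathcal E(u)\mathcal E(w)+C\e^{\sigma/2-1}.
\]
On the other hand, the equation for $u$ gives
\[
\int\D u\cdot\overline{\D w}=z\int u\bar w+\int Vu\bar w-\int f\bar w .
\]
The last two integrals satisfy the same bound; near the origin we use Hardy's inequality. Therefore $2|z||\langle u,w\rangle|\le C\mathcal E(u)\mathcal E(w)+C\e^{\sigma/2-1}$, and \eqref{Eu} completes the proof.
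\end{proof}

\subsection{Limiting absorption principle at almost every energy}

Let $s>1/2$, and choose $\sigma\le1/2$ with $1/2<s':=1/2+\sigma<s$. Let $\mathfrak S_p$ be the Schatten class, with norm $\|\cdot\|_p$. Fix a large negative number $z_0$, and put
\[
K=\jx^{-s}G(z_0)\jx^{s'} .
\]
By the Lax--Milgram lemma, $\jx^{-s'}G(z_0)\jx^{s'}$ is bounded from $L^2$ to $H^1_A$. So $K$ is the product of $\jx^{s'-s}(1-\D^2)^{-1/2}$ and a bounded operator. We use three standard facts.
\begin{itemize}
\item If $h_1,h_2\in L^p$ and $2\le p<\infty$, then $h_1(x)h_2(-i\nabla)\in\mathfrak S_p$ \cite[Theorem 4.1]{S1}.
\item If $|Th|\le T_0|h|$ pointwise for all $h$, and $T_0\in\mathfrak S_p$ with $p$ an even integer, then $T\in\mathfrak S_p$ \cite[Theorem 2.13]{S1}.
\item For $A\in L^2_{loc}$ we have $|e^{t\D^2}h|\le e^{t\Delta}|h|$ \cite{S2}, and hence the same domination for $(1-\D^2)^{-1/2}$.
\end{itemize}
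They show that $K\in\mathfrak S_p$ for every large even integer $p$. Fix such a $p$, and put
\[
F_0(z)=\jx^{-s'}G(z)\jx^{-s'},\qquad F(z)=KF_0(z)K^* .
\]
The function $F$ is holomorphic with values in $\mathfrak S_p$. By the resolvent identity,
\begin{equation}\label{resid}
\jx^{-s}G(z)\jx^{-s}=\jx^{-s}\big(G(z_0)+(z_0-z)G(z_0)^2\big)\jx^{-s}+(z_0-z)^2F(z).
\end{equation}

Let $P=1-\Im F_0\ge1$, so that $\langle Ph,h\rangle=n(\jx^{-s'}h)^2$. Proposition \ref{diff} says that $F_0'=P^{1/2}XP^{1/2}$ with $\|X\|\le C\tilde\omega/\e$. By H\"older's inequality for Schatten norms,
\begin{equation}\label{Fp}
\|F'\|_p\le\|X\|\,\|KPK^*\|_p\le C\,\frac{\tilde\omega(\e)}\e\big(1+\|F\|_p\big).
\end{equation}
Consider
\[
Y=1+\|F\|_p^p=1+\operatorname{tr}(F^*F)^{p/2}.
\]
In $\Delta Y=4\partial_z\partial_{\bar z}Y$, one derivative falls on a factor $F$ and the other on a factor $F^*$. So H\"older's inequality and \eqref{Fp} give
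\[
|\partial_\e Y|\le C\,\frac{\tilde\omega}\e\,Y,\qquad|\Delta Y|\le C\,\frac{\tilde\omega^2}{\e^2}\,Y .
\]
The first inequality implies $Y\le C\e^{-1/2}$, because $\tilde\omega\to0$.

Let $\varphi\ge0$ be smooth, supported in the interior of $\mathcal J$, and equal to $1$ on a compact subinterval $\mathcal J'$. Put $y(\e)=\int\varphi(\lambda)Y(\lambda+i\e)\,d\lambda$. Then
\[
y''=\int\varphi\,\Delta Y\,d\lambda-\int\varphi''Y\,d\lambda\le C\,\frac{\tilde\omega^2}{\e^2}\,y+C\e^{-1/2}.
\]
Taylor's formula at $\e_0$ yields
\[
y(\e)\le C+\int_\e^{\e_0}(t-\e)y''(t)\,dt\le C+C\int_\e^{\e_0}\tilde\omega(t)^2y(t)\,\frac{dt}t .
\]
By Gronwall's lemma and \eqref{dini2}, $y$ is bounded. Thus
\begin{equation}\label{Hp}
\sup_{0<\e\le\e_0}\int_{\mathcal J'}\|F(\lambda+i\e)\|_p^p\,d\lambda<\infty .
\end{equation}

The space $L^p(\mathcal J';\mathfrak S_p)$ is reflexive, so $F(\cdot+i\e)$ has a weak limit $F_*$ in it along a sequence $\e\downarrow0$. On the vertical sides of $\mathcal J'\times(0,\e_0)$ we have $\|F\|_p\le C\e^{-1/(2p)}$, which is integrable. Write Cauchy's formula on $\mathcal J'\times(\e,\e_0)$ at an interior point, pass to the limit, and subtract the vanishing Cauchy integral at the conjugate point. This shows that $F$ is the Poisson integral of $\one_{\mathcal J'}F_*$, plus a function that is continuous up to the interior of $\mathcal J'$.

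By the Lebesgue differentiation theorem for Bochner integrals, $F(\lambda+i\e)$ converges in $\mathfrak S_p$ for almost every $\lambda\in\mathcal J'$. By the Hardy--Littlewood maximal theorem, $\sup_{0<\e\le\e_0}\|F(\lambda+i\e)\|_p$ is locally in $L^p$ in the interior of $\mathcal J'$. The intervals are arbitrary and $p$ may be taken arbitrarily large. So \eqref{resid} gives both assertions about the resolvent.

Finally, let $\jx^sf\in L^2$. By \eqref{resid} and \eqref{Hp}, the Poisson integrals of the spectral measure of $f$ are bounded in $L^p(\mathcal J')$. Hence this measure has an $L^p$ density in the interior of $\mathcal J'$. Such $f$ are dense in $L^2$, so the spectrum in $(0,\infty)$ is purely absolutely continuous. \qed

\section{Appendix}

We prove the multiplier identity used above. It is a form of the Morawetz identities in \cite{F,Z,BVZ}. We give the details because $A$ is only locally square integrable.

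For radial Lipschitz $\zeta$ with compact support in $\Rd\setminus\{0\}$, and $u,w\in(H^1_A)_{loc}$, integration by parts in $r$ gives
\begin{equation}\label{parts}
\int\zeta\big(Du\,\bar w+u\,\overline{Dw}\big)=-\int\zeta'u\bar w .
\end{equation}

\begin{lem}\label{identity}
Let Assumption \ref{ass} hold. Let $\xi\in\mathbb C$ and $u\in(H^1_A)_{loc}$, with $F=(L+\xi^2)u\in L^2_{loc}$, and put $p=Du-i\xi u$. For every $\zeta\ge0$ as above,
\begin{multline*}
\int\zeta'\big(|p|^2-|\T u|^2+V_1|u|^2\big)+\int\frac{2\zeta}r|\T u|^2
+2\Im\xi\int\zeta\big(|p|^2+|\T u|^2-V_1|u|^2\big)\\
+2\Re\int\zeta\bar Fp\le\int\zeta\big(2W\Re\bar up+\mathfrak b(u,u)+m|u|^2\big),
\end{multline*}
where $\mathfrak b$ is a pointwise Hermitian form with
\[
|\mathfrak b(u,w)|\le|B_\tau|\big(|u||\T w|+|\T u||w|\big).
\]
If $\partial_rV_1$ is a locally bounded function, equality holds with $m$ replaced by $-\partial_rV_1$. If $u\in H^1_A$ and $F\in L^2$, then $\zeta$ may be any bounded, nonnegative, radial Lipschitz function that vanishes near the origin.
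\end{lem}

\begin{proof}
Write $x=r\theta$. Let $A_r$ be the radial component of $A$, and let $A_\theta$ be the one-form that $A$ induces on $S^{d-1}$ at radius $r$. In the sense of distributions, $\partial_rA_\theta-\nabla_\theta A_r=\pm rB_\tau$. Take $\varrho\in C_0^\infty(1,2)$ with integral one, and put
\[
\Theta(r,\theta)=\int\varrho(t)\int_t^rA_r(t',\theta)\,dt'\,dt,\qquad\mathfrak a=A_\theta-\nabla_\theta\Theta .
\]
Then $\partial_r\Theta=A_r$ and $\partial_r\mathfrak a=\pm rB_\tau$. Also $\int\varrho\,\mathfrak a\,dr=\int\varrho A_\theta\,dr$ belongs to $L^2(S^{d-1})$. Hence $\mathfrak a\in L^2_{loc}$ and $\Theta\in H^1_{loc}(\Rd\setminus\{0\})$, so $\Theta$ is an admissible change of gauge.

Put $v=r^{(d-1)/2}e^{i\Theta}u$, and transform $F$ in the same way. Let $Z(r)=r^{-1}(\nabla_\theta+i\mathfrak a(r))$, acting in $L^2(S^{d-1})$. The differences $\mathfrak a(r)-\mathfrak a(r')$ are bounded functions. So the domain of $Z(r)$ does not depend on $r$, and
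\[
Z'=-\frac Zr+\frac{i\mathfrak a'}r,\qquad\frac{|\mathfrak a'|}r=|B_\tau| .
\]
Under this substitution $dx$, $Du$ and $\T u$ become $dr\,d\theta$, $v'$ and $Zv$. The equation becomes
\[
v''-Z^*Zv+(V_1+W+\xi^2)v=F .
\]
Since $p'+i\xi p=v''+\xi^2v$, we get, formally and with norms taken on the sphere,
\begin{multline*}
\big(\|p\|^2-\|Zv\|^2\big)'=2\Im\xi\,\big(\|p\|^2+\|Zv\|^2\big)+\frac2r\|Zv\|^2\\
-2\Re\Big\langle Zv,\frac{i\mathfrak a'}rv\Big\rangle+2\Re\big\langle F-(V_1+W)v,p\big\rangle .
\end{multline*}
The first term on the second line, with its sign reversed, defines $\mathfrak b$.

This identity comes from testing the equation with $\zeta p=\zeta v'-i\xi\zeta v$, and only the part $\zeta v'$ needs justification. Use instead the admissible test function $\zeta(r)(v(r+h)-v(r-h))/(2h)$. For any family of Hermitian forms $q_r$,
\begin{multline*}
\Re\int\zeta(r)\,q_r\big(v(r),v(r+h)-v(r-h)\big)\,dr\\
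=-\Re\int\big[\zeta(r+h)q_{r+h}-\zeta(r)q_r\big]\big(v(r),v(r+h)\big)\,dr .
\end{multline*}
Apply this with $q_r=\langle Z(r)\,\cdot,Z(r)\,\cdot\rangle$, and also to $v'$ with the inner product of $L^2(S^{d-1})$. The difference quotients of $\zeta$ and $\mathfrak a$ converge boundedly almost everywhere, and translations are continuous in $L^2$. Letting $h\to0$, we obtain the identity above integrated against $\zeta$.

It remains to treat $V_1$. We have $2\Re\bar vp=(|v|^2)'+2\Im\xi\,|v|^2$. The function $\zeta|v|^2$ is nonnegative and has an integrable radial derivative. By mollification, $\partial_rV_1\ge-m$ therefore gives
\[
\iint V_1\big(\zeta|v|^2\big)'\,dr\,d\theta\le\iint m\,\zeta|v|^2\,dr\,d\theta .
\]
When $\partial_rV_1$ is a locally bounded function, this is an equality with $-\partial_rV_1$ in place of $m$. Collecting the terms proves the lemma for compactly supported $\zeta$. The last assertion follows by cutting off at infinity and using dominated convergence.
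\end{proof}

\end{document}
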